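# The Capacity and Reliability of Cooperative Slotted Aloha

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limits of slotted Aloha with cooperating base stations, in the geometric model of Jakovetić, Bajović, Vukobratović and Crnojević and with their decoder. Let $G$ be the number of users per station, per slot, and $\delta$ the average number of stations that hear a user. As $\delta$ grows, the capacity is one packet per station, per slot. At every load $G<1$, the smallest possible packet loss ratio is $\exp(-(4+o(1))\sqrt{\delta/G})$. The converse holds even for centralized scheduling, while the exponent is attained by users who act independently and know only the stations near them. For an arbitrary finite network, we give the exact capacity region. Finally, we show that users who know nothing about the network also reach capacity, provided that the transmit power may vary across slots.

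**Keywords:** Slotted Aloha, successive interference cancellation, base station cooperation, capacity region, error exponent, geometric random graphs.

## I. Introduction

We study framed slotted Aloha with many base stations, in the model of [1]. Users and stations are scattered over a square, and a station hears all users within a fixed range. A station that hears a single user in a slot collects that user's packet, which is then cancelled from every slot at every station. With one station, such successive interference cancellation (SIC) brings the throughput arbitrarily close to one packet per slot [2]–[4]. We ask whether $m$ stations with heavily overlapping coverage can collect $m$ packets per slot, and with what loss.

Overlap is needed for coverage, but it makes each packet collide at many stations. At coverage probability $1-\epsilon$, the per-station throughput guaranteed in [1] is of order $1/\ln(1/\epsilon)$, and the simulations there reach about $0.34$. We prove three results.

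1. In any finite network, uncoordinated access achieves the same rate region as centralized scheduling. The region is an explicit polytope (Theorem 2).
2. In the geometric model, the capacity tends to one packet per station, per slot. For $0<G<1$, the optimal packet loss ratio (PLR) satisfies
$$\lim_{\delta\to\infty}\frac{\ln \mathrm{PLR}^\star(G,\delta)}{\sqrt\delta}=-\frac{4}{\sqrt G}$$
(Theorem 3 and Corollary 4).
3. Capacity is also reached when all users follow the same law, with no knowledge of the network, if the range may vary across slots (Theorem 6).

The decoder is always that of [1], but the transmission rule is more general. In the second result, it depends on which stations hear the user. In the third, it varies the power.

We now review related work. Reference [5] is the closest in its choice of protocols. It lets the transmission probability depend on the set of stations that hear a user and derives exact density evolution equations, which it reports to be impractical beyond four stations. Reference [6] adds directional antennas to the model of [1] and gives upper bounds and simulations. References [7]–[9] develop density evolution, stability conditions and outer bounds for several classes of users and receivers. To our knowledge, neither the capacity nor the error exponent of the geometric model was known.

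Several of our tools have precedents. Passing decoded messages along a fixed order of stations is used for scheduled networks in [10]–[12]. Our peelable families correspond to the uniquely restricted matchings of [13]. The difficulty here is that one decoding order gives the stations territories of unequal, random areas, while the traffic is uniform. The decoding front in Theorem 6 resembles that of spatially coupled codes; see [14] for a recent multidimensional result. The event behind our converse is a large cell of a random tessellation, as in Kendall's problem [15]. The energy estimate in our matching upper bound adapts a method from the study of projections [16].

**Paper organization.** Section II gives the model and Section III the access rules. Section IV states the results. Section V discusses their scope, and Section VI concludes. The longer proofs are in the supplementary material.

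**Notation.** We write $\mathbf B(u,s)$ for the closed disk with center $u$ and radius $s$, $|A|$ for the area of $A$, and $x^+=\max\{x,0\}$. Positive constants $c,C$ may change from line to line. They never depend on $\delta$.

## II. Model and preliminaries

### A. System model

**Placement model.** There are $n$ users and $m$ stations, placed independently and uniformly on the unit square. A user and a station are adjacent if their distance is at most $r$. A frame has $\tau$ slots. In the asymptotic setting of [1],
$$n,m,\tau\to\infty,\qquad m\pi r^2\to\delta,\qquad n/(\tau m)\to G,$$
with no assumption on the relative growth of $m$ and $\tau$.

We rescale lengths so that $r=1$, and set $\rho=\delta/\pi$. In a bounded window inside the square, the stations converge in total variation to a Poisson process $\Phi$ of intensity $\rho$. The number of users in a region $A$ is binomial with mean $(G\rho|A|+o(1))\tau$.

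**Transmission and decoding.** Each user has one packet and sends replicas in some set of slots, possibly empty. We use the spatio-temporal decoder of [1], run to completion. Whenever a station hears exactly one uncollected user in some slot, that user is collected and all its replicas are cancelled everywhere.

An available step remains available until its user is collected. Hence the outcome does not depend on the order of the steps, and for achievability it suffices to exhibit one successful order.

### B. Single base station systems

We need the single-station result of [4] in a form that leaves no user uncollected.

**Lemma 1 (Single station).** *For every $H<1$, there is a law for choosing a bounded number of slots out of $\tau$ with the following property. If at most $H\tau$ users follow it independently, one station that hears them collects all of them with probability tending to one as $\tau\to\infty$.*

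The lemma is essentially known [4], [17]. A proof is included in the supplementary material.

### C. Performance metrics

The PLR is the expected fraction of uncollected users, and the normalized throughput is $G(1-\mathrm{PLR})$. We let $\mathrm{PLR}^\star(G,\delta)$ be the infimum of $\limsup\mathrm{PLR}$ in the asymptotic setting, over all arbitrary rules as defined next.

## III. Access rules

The *type* of a user, or of a point, is its set of adjacent stations. We consider three classes of rules.

*Arbitrary rules* assign slots to users in any way, possibly using all placements. They include centralized scheduling.

*Local rules* let the users choose their slots independently, given the placements. A user's law depends only on its type, the system parameters, and the positions of the stations within a bounded distance. It does not depend on the other users.

*Blind rules* let all users choose independently from one law, which does not depend on any placement. For this class only, each slot has a preassigned range, at most $1$, that all users observe in that slot.

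**Peelable families.** A family $\mathcal P$ of types is *peelable* if it can be listed as $S_1,\dots,S_k$ so that each $S_i$ contains a station outside $S_{i+1}\cup\dots\cup S_k$. Subfamilies of a peelable family are peelable. For a finite network, define
$$\mathcal C=\mathrm{conv}\{1_{\mathcal P}:\ \mathcal P\text{ peelable}\},$$
where vectors are indexed by nonempty types. The set $\mathcal C$ is closed under decreasing coordinates toward zero.

## IV. Performance analysis

### A. Arbitrary finite networks

**Theorem 2 (Capacity region).** *Fix a finite set of stations and a collection of types.*

*(a) Under any rule, if $N_S$ users of type $S$ are collected, then $(N_S/\tau)_S\in\mathcal C$.*

*(b) Let $a\in\mathcal C$ and $H<1$, and suppose there are at most $Ha_S\tau$ users of each type $S$. There is a rule under which users choose independently, with laws depending only on their types, and all are collected with probability tending to one as $\tau\to\infty$. The number of replicas is bounded in terms of $H$ alone.*

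*Proof.* (a) Charge each collected user to the slot in which it was collected. List the users charged to one slot in their order of collection. When a station collects one of them, the later ones are still present in that slot, so they are not adjacent to that station. Hence the listed types are distinct and form a peelable family. Now average over the slots.

(b) Write $a=\sum_{\mathcal P}p_{\mathcal P}1_{\mathcal P}$ as a convex combination with positive weights, and fix $H'\in(H,1)$. Give each $\mathcal P$ a subframe of $\lfloor p_{\mathcal P}\tau\rfloor$ slots. A user of type $S$ picks $\mathcal P\ni S$ with probability $p_{\mathcal P}/a_S$, and follows the law of Lemma 1 for $H'$ in that subframe. With probability tending to one, each type has at most $H'$ users per slot in each subframe.

Consider the subframe of $\mathcal P=(S_1,\dots,S_k)$. Some station hears only type $S_1$ there, and collects all these users by Lemma 1. After they are cancelled, some station hears only type $S_2$, and so on. A union bound over the finitely many applications of Lemma 1 completes the proof. ∎

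For example, with two stations, $\mathcal C$ consists of the vectors $(a_{\{1\}},a_{\{2\}},a_{\{1,2\}})\in[0,1]^3$ with sum at most $2$.

### B. Geometric model: capacity and reliability

**Theorem 3 (Geometric model: Packet loss ratio).**

*(a) Let $G>0$. Every arbitrary rule has $\liminf\mathrm{PLR}\ge1-1/G$. Moreover, for all $\delta\ge\delta_0(G)$, every arbitrary rule has*
$$\liminf\mathrm{PLR}\ \ge\ c(G)\,\delta^{-1/2}\exp\big(-4\sqrt{\delta/G}\big).\tag{1}$$

*(b) Let $0<G<1$ and $\xi>0$. For all sufficiently large $\delta$, there is a local rule with*
$$\limsup\mathrm{PLR}\ \le\ \exp\big(-(4-\xi)\sqrt{\delta/G}\big).\tag{2}$$
*The number of replicas, and the distance within which a user must know the stations, are bounded in terms of $G$ and $\xi$ alone.*

The proof is in the supplementary material. We first explain the exponent. A disk of radius $R=(G\delta)^{-1/2}$ generates one packet per slot. If no coverage boundary crosses it, all its users have the same type, and at most one per slot can be collected. This requires an empty ring of area $4\pi R$, which has probability $e^{-4\sqrt{\delta/G}}$. Part (b) says that no other obstruction is more likely on this scale.

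**Corollary 4 (Geometric model: Capacity and reliability).** *As $\delta\to\infty$, the optimal normalized throughput tends to $\min\{G,1\}$. For $0<G<1$,*
$$\mathrm{PLR}^\star(G,\delta)=\exp\big(-(4+o(1))\sqrt{\delta/G}\big),$$
*and the least $\delta$ that permits a PLR of $\epsilon$ is $(1+o(1))\frac G{16}\ln^2(1/\epsilon)$ as $\epsilon\to0$. All three statements remain true if only local rules are allowed.*

*Proof.* For $G<1$, combine (1) and (2). The last formula follows by inversion, since $\mathrm{PLR}^\star\ge e^{-\delta}$ forces $\delta\to\infty$. For $G\ge1$, let each user take part with probability $G'/G$, use the rule for load $G'<1$, and let $G'\uparrow1$. ∎

The main step in proving (2) concerns one square $Q$ of fixed size. Call a finite set of points *peelable* if its types are distinct and form a peelable family. Given the stations, call $f:Q\to[0,\infty)$ *feasible* if there is a random peelable subset of $Q$ whose expected number of points in each Borel set $A$ is at least $\int_Af$. Convex combinations of feasible functions are feasible, as are smaller nonnegative functions. If $f$ is feasible, its integrals over the regions of the various types form a vector in $\mathcal C$.

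**Lemma 5 (Geometric model: One square).** *Fix $Q$, $0<G<1$ and $\xi>0$, and let the stations be $\Phi$. For all large $\delta$, the constant function $G\rho$ is feasible on $Q$ with probability at least $1-\exp(-(4-\xi)\sqrt{\delta/G})$.*

### C. Geometric model: blind users

**Theorem 6 (Blind users: Capacity).** *Let $0<G<1$ and $\epsilon>0$. For all sufficiently large $\delta$, there is a blind rule with $\limsup\mathrm{PLR}\le\epsilon$. It has one low-power subframe, which can be an arbitrarily small fixed fraction of the frame. All other slots have ranges in $[1-O(\delta^{-2/3}\ln^4\delta),\,1]$.*

The low-power subframe starts the decoding in a few places, from which it spreads as a front. Slightly different ranges bring different stations to the front in different subframes. This averages out the irregularity of the placement, so that no station is overloaded as the front passes. The bound $1-1/G$ of Theorem 3(a) also holds for blind rules, so their capacity tends to one as well.

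## V. Discussion

**A simple local rule.** The core of the rule behind Theorem 3 is easy to describe. Cut disjoint thin caps from the rim of a user's coverage disk, and give each cap a subframe. The user picks uniformly among the caps that contain a station, and stays silent if there are too few. Each subframe is decoded by sweeping across the network in the direction opposite to its cap. By the calculation leading to (5) below, every station then has load at most about $G$. The rest of the construction serves the silent users and gives the exact exponent.

**Coverage and loss.** A user is uncovered with probability $e^{-\delta}$, and [1] attains this loss at loads of order $1/\delta$. By (1), no rule attains it at a fixed positive load when $\delta$ is large. The dominant cause of loss is then that too many users are heard by exactly the same stations.

**Limitations.** We do not decide whether the exact transmission rule of [1], which is blind and has a fixed range, can approach throughput one. We claim no optimal exponent for blind rules. The results assume the collision model with perfect cancellation. They are asymptotic in the frame length and in $\delta$, and we have not estimated how large these must be in practice.

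## VI. Conclusion

With spatio-temporal SIC, overlapping coverage costs no throughput in the dense limit. Uncoordinated users can achieve one packet per station, per slot, either by knowing their nearby stations or by varying their power. With local knowledge, they also achieve the best loss exponent available to a centralized scheduler, namely $4\sqrt{\delta/G}$.

## Supplementary material

### A. Proof of Lemma 1

Removing users only helps, so assume there are $\lfloor H\tau\rfloor$ of them. Split the frame into two parts of linear sizes $\tau_1,\tau_2$, with the first at limiting load $H_1<1$. Choose $D$ with $H_1D/(D-1)<1$. In the first part, a user picks $s$ distinct slots uniformly, where $s$ has distribution
$$\Lambda_s=\frac{D}{(D-1)s(s-1)},\qquad 2\le s\le D.$$
In the second part, it independently picks three distinct slots.

Let $\Lambda(x)=\sum_s\Lambda_sx^s$. By the and-or tree analysis [3], [18], the expected fraction of users left after $j$ iterations on the first part tends to $\Lambda(p_j)$, where $p_0=1$ and $p_{j+1}=1-e^{-H_1\Lambda'(p_j)}$. We have $\Lambda'(p)\le-\frac D{D-1}\ln(1-p)$, so $1-e^{-H_1\Lambda'(p)}<p$ on $(0,1]$. Thus $p_j\to0$. For any $\gamma>0$, at most $n'=\lfloor\gamma\tau_2\rfloor$ users remain, with probability tending to one.

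The choices of these users in the second part are independent of the first part. If decoding fails there, some $k\ge2$ of them occupy at most $3k/2$ slots. The probability of this is at most
$$\sum_{k=2}^{n'}\binom{n'}k\binom{\tau_2}{\lfloor3k/2\rfloor}\Big(\frac{3k}{2\tau_2}\Big)^{3k}\le\sum_{k=2}^{n'}\Big(C\gamma\sqrt{k/\tau_2}\Big)^k.$$
For small $\gamma$, this tends to zero by dominated convergence. ∎

### B. Proof of Theorem 3(a)

Each station collects at most one user per slot, which gives the first bound.

For (1), define $R$ by $G\delta R^2=1+\delta^{-1/2}$, and take $\delta$ so large that $R<1$. Pack the square with disjoint disks of radius $R$ that stay at distance $2$ from its boundary and cover a fraction $\pi/4-o(1)$ of it.

Consider one disk, centered at $z$. With probability tending to $e^{-4\delta R}$, no station has its distance from $z$ in $[1-R,1+R]$. On this event, all users in the disk have the same type, so at most $\tau$ are collected, by Theorem 2(a). Their number is independent of the stations and has mean $(G\delta R^2+o(1))\tau$. Summing over the disks gives
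$$\liminf\mathrm{PLR}\ge\frac\pi4\Big(1-\frac1{G\delta R^2}\Big)e^{-4\delta R}=\frac{\pi\,e^{-4\delta R}}{4(1+\sqrt\delta)}.$$
Since $4\delta R\le4\sqrt{\delta/G}+2/\sqrt G$, this proves (1). ∎

### C. Proof of Lemma 5

We first build a sweep that meets the demand except for a bounded number of packets per slot. A short repair phase then serves what is left, outside an exceptional set. Finally, we show that the exceptional set generates less than one packet per slot, so that it can be inserted into the sweep.

Fix $\eta\in(0,1/4)$ such that
$$(1-\eta)(1-2\eta)\ge G,\qquad 4(1-\eta)^{5/2}>4-\xi.$$
All limits in this subsection are for $\rho\to\infty$.

We use two elementary facts. First, take $K$ equally spaced unit vectors $\theta$, a unit vector $e$, a number $|y|\le1/2$, and $\ell>0$. Then
$$\text{the fraction of }\theta\text{ with }|\theta\cdot e-y|\le\ell\text{ is at most }C(\ell+1/K).\tag{3}$$
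Second, if $0\le g\le b$ and $\int g\le1$, then for every $u$,
$$\int\frac{g(v)}{|u-v|}\,dv\le2\sqrt{\pi b}.\tag{4}$$
Indeed, the integral is largest when $g=b$ on a disk centered at $u$.

**Step 1: The sweep.** Let $\theta_1,\dots,\theta_K$ be equally spaced unit vectors, and put $\varphi=\pi/K$ and $h=1-\cos\varphi$. The caps
$$\Gamma_k=\{x:\ |x|\le1,\ x\cdot\theta_k\ge1-h\}$$
have disjoint interiors and a common area $\nu\sim2\varphi^3/3$. Take the least $K\ge2$ with $\rho\nu\le\eta$. Then $\rho\nu\to\eta$, $K\asymp\rho^{1/3}$ and $h\asymp\rho^{-2/3}$.

Pick $k$ uniformly, and order the stations $b$ by decreasing $b\cdot\theta_k$. The *cell* of $b$ consists of the points of $Q$ covered by $b$ and by no earlier station. Any set of points from distinct cells is peelable, in the order of the stations.

Each station $b$ draws a uniform point of $b-\Gamma_k$ and keeps it if it lies in the cell of $b$. If $u+\Gamma_k$ contains a station, then the first station that covers $u$ also lies in $u+\Gamma_k$. So, given $k$, the kept points have intensity $1/\nu$ at such points $u$, and zero elsewhere. Let $Y(u)$ be the number of $k$ for which $u+\Gamma_k$ contains a station. Averaging over $k$, the kept points have intensity
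$$f_0(u)=\frac{Y(u)}{K\nu}.\tag{5}$$
Let $Z=\{u\in Q:\ f_0(u)<(1-2\eta)\rho\}$.

**Lemma 7 (Deficit of the sweep).** *For every $C_*>0$, there is $M\ge1$ such that $\mathbb P(|Z|>M/\rho)\le e^{-C_*\sqrt\rho}$ for all large $\rho$.*

*Proof.* Cover $Q$ by finitely many squares of diameter at most $1$. By a union bound, it suffices to treat the case where $Q$ is one such square. Let $j=\lceil\beta\rho^{1/6}\rceil$, with $\beta$ chosen below.

Given $u_1,\dots,u_j\in Q$, call the cap $u_i+\Gamma_k$ *shared* if it meets a cap $u_{i'}+\Gamma_{k'}$ with $i'\ne i$. Call the tuple *spread* if at most $\eta jK/2$ of its $jK$ caps are shared.

Put $z=u_i-u_{i'}$ and $d=|z|\le1$. If $u_i+\Gamma_k$ meets a cap of $u_{i'}$, some $x\in\Gamma_k$ has both $|x|$ and $|x+z|$ in $[1-h,1]$. Hence $|2x\cdot z+d^2|\le2h$. Since $|x-\theta_k|\le\varphi$,
$$|\theta_k\cdot z/d+d/2|\le h/d+\varphi.$$
By (3), this holds for at most $CK(h/d+\varphi)$ values of $k$.

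Suppose $|Z|>M/\rho$, and draw the $u_i$ independently and uniformly from $Z$. By (4), the expected number of shared caps is at most
$$Cj^2K\big(h\sqrt{\rho/M}+\varphi\big)\le jK\big(C\beta/\sqrt M+o(1)\big).$$
Choose $M$, depending on $\beta$, so that this is at most $\eta jK/4$ for large $\rho$. By Markov's inequality, the spread tuples then fill at least half of $Z^j$.

Now fix a deterministic spread tuple. Its unshared caps have disjoint interiors. Each contains a station independently, with probability $1-e^{-\rho\nu}\ge(1-\eta/2)\rho\nu$. The number that do has mean $\mu\ge(1-\eta)jK\rho\nu$. If all $u_i$ lie in $Z$, this number is less than $(1-2\eta)jK\rho\nu\le(1-\eta)\mu$. By the Chernoff bound, the probability of this is at most $e^{-\eta^2\mu/2}\le e^{-cjK}$.

Integrating over the spread tuples in $Q^j$ gives
$$\tfrac12(M/\rho)^j\,\mathbb P(|Z|>M/\rho)\le e^{-cjK}.$$
As $K\gg\ln\rho$, the probability is at most $e^{-c'\beta\sqrt\rho}$ for large $\rho$, where $c'$ depends only on $\eta$. Take $\beta=C_*/c'$. ∎

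**Step 2: The repair phase.** Fix an integer $I$ and a number $w>0$, and put $\Delta=w\rho^{-1/2}$. Divide the ring $\{1-\Delta\le|x|\le1\}$ into $I$ equal sectors $A_1,\dots,A_I$, with central unit vectors $\omega_1,\dots,\omega_I$. Define the exceptional set
$$E=\{u\in Q:\ \text{fewer than }\eta I\text{ of the sets }u+A_i\text{ contain a station}\}.$$

**Lemma 8 (Repair).** *For every $M'\ge1$, one can choose $I$ and $w$ so that the following holds for all large $\rho$ and every placement of stations. If $0\le D\le\rho$, $\int_QD\le M'$, and $D=0$ on $E$, then $D/\eta$ is feasible.*

*Proof.* Perform $J=\lceil2M'/\eta^2\rceil$ independent trials. Each produces a point with sub-probability density $D/M'$, and otherwise produces nothing. Pick $i\in\{1,\dots,I\}$ uniformly. Keep a sampled point $u$ if $u+A_i$ contains a station and no other sampled point $v$ satisfies
$$|(u-v)\cdot\omega_i|\le\Delta+(\pi/I)|u-v|.\tag{6}$$

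Order the kept points by decreasing $u\cdot\omega_i$. Let $u$ precede $v$, and let $b=u+s\omega$ be a station in $u+A_i$, with $|\omega|=1$. Then $s\ge1-\Delta$ and $|\omega-\omega_i|\le\pi/I$. Since (6) fails, $(u-v)\cdot\omega>\Delta$, and so
$$|b-v|\ge(b-v)\cdot\omega=s+(u-v)\cdot\omega>1.$$
Thus $b$ covers $u$ and no later point. The kept set is therefore peelable.

Condition on one trial producing $u\notin E$. The set $u+A_i$ contains a station with probability at least $\eta$. By (3) and (4), some other trial satisfies (6) with probability at most
$$CJ\int\Big(\frac{\Delta}{|u-v|}+\frac1I\Big)\frac{D(v)}{M'}\,dv\le C'J\Big(w+\frac1I\Big).$$
Choose $w$ and $I$ so that this is at most $\eta/2$. The kept points then have intensity at least $J(D/M')(\eta/2)\ge D/\eta$. ∎

**Step 3: The exceptional set.** We use the theorem that the disk has the least electrostatic capacity among plates of a given area [19], [20], in the following form. Every compact planar set of area $\pi R^2>0$ supports a probability measure $\mu$ with
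$$\mathcal E(\mu):=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|}\le\frac{\pi}{2R}.\tag{7}$$

**Lemma 9 (Exceptional set).** *For fixed $I$, $w$ and $a>0$,*
$$\mathbb P(|E|>a/\rho)\le\exp\big(-(4(1-\eta)^2-o(1))\sqrt{a\delta}\big).$$

*Proof.* Take a grid of closed squares of side $\Delta/20$. If $|E|>a/\rho$, then $E$ meets at least $N=\lceil400a/w^2\rceil$ of them. Note that $N$ does not depend on $\rho$. Choose $N$ such squares, with centers $z_1,\dots,z_N$ and union $F$. Then $|F|\ge a/\rho$.

Put $A_i^-=\{x:\mathbf B(x,\Delta/8)\subset A_i\}$. Each $z_l$ is within $\Delta/8$ of a point of $E$. Hence there are index sets $\mathcal I_l$, each of size at least $(1-\eta)I$, such that
$$V=\bigcup_{l=1}^N\ \bigcup_{i\in\mathcal I_l}(z_l+A_i^-)$$
contains no station. There are $O(\rho^N)$ choices of squares and index sets, and a given $V$ is empty with probability $e^{-\rho|V|}$. So it suffices to prove, uniformly over these choices, that
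$$\rho|V|\ge\big(4(1-\eta)^2-o(1)\big)\sqrt{a\delta}.\tag{8}$$

Let $\sigma$ be the uniform law on the circle of radius $r'=1-\Delta/2$ about the origin. Apart from a set of $\sigma$-measure $O(I\Delta)$, each point $y$ of this circle has $\mathbf B(y,\Delta/4)$ inside its sector. Therefore
$$\sigma(V-x)\ge1-\eta-o(1)\quad\text{whenever }|x-z_l|\le\Delta/8\text{ for some }l.\tag{9}$$

By (7), $F$ supports a probability measure $\mu$ with $\mathcal E(\mu)\le\frac\pi2\sqrt{\delta/a}$. Let $\mu'$ be its convolution with the uniform law on $\mathbf B(0,\Delta/20)$. The energy is convex and translation invariant, so $\mathcal E(\mu')\le\mathcal E(\mu)$. Every point in the support of $\mu'$ is within $\Delta/8$ of some $z_l$. Let $q$ be the density of $\mu'*\sigma$. By (9) and the Cauchy–Schwarz inequality,
$$(1-\eta-o(1))^2\le\Big(\int_Vq\Big)^2\le|V|\int q^2.\tag{10}$$

We have $\int q^2=\iint\kappa(x-y)\,d\mu'(x)\,d\mu'(y)$, where $\kappa$ is the density of the difference of two independent samples of $\sigma$. It vanishes for $|x|>2r'$, and for $|x|<2r'$,
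$$\kappa(x)=\frac1{\pi^2|x|\sqrt{4r'^2-|x|^2}}\le\frac1{2\pi^2r'|x|}+\frac C{\sqrt{2r'-|x|}}.$$
The average of the last term, restricted to $|x|<2r'$, over any disk of radius $\Delta/20$ is $O(\Delta^{-1/2})=O(\rho^{1/4})$. Since $\mu'$ is a mixture of uniform laws on such disks,
$$\int q^2\le\frac{\mathcal E(\mu')}{2\pi^2r'}+O(\rho^{1/4})\le\frac{1+o(1)}{4\pi}\sqrt{\delta/a}.$$
Substituting this in (10) and using $\pi\rho=\delta$ gives (8). ∎

**Step 4: Combining the steps.** Take $M$ from Lemma 7 with $C_*=4\sqrt{\pi/G}$. Take $I,w$ from Lemma 8 with $M'=M+1$. Consider the event that
$$|Z|\le M/\rho,\qquad|E|\le\frac{1-\eta}{G\rho},\qquad\text{every point of }Q\text{ is covered}.$$
The last condition fails with probability $O(e^{-\rho/4})$, since it holds if every square of a grid of mesh $1/2$ that meets $Q$ contains a station. Apply Lemma 7, and Lemma 9 with $a=(1-\eta)/G$. By the choice of $\eta$, the event fails with probability at most $\exp(-(4-\xi)\sqrt{\delta/G})$ for large $\delta$.

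Assume that the event holds. Modify the sweep by adding a uniform point of $E$ and deleting the point, if any, that was kept in the same cell. (Omit this if $|E|=0$.) The set remains peelable. At most one point is deleted, so the new intensity is
$$f_1=f_0-g+1_E/|E|,\qquad 0\le g\le f_0,\qquad\int g\le1.$$

Let $D=(G\rho-(1-\eta)f_1)^+$. Then $D\le\rho$, and the bound on $|E|$ gives $D=0$ almost everywhere on $E$. Outside $Z$ we have $(1-\eta)f_0\ge G\rho$, so $D\le g$ there. Hence $\int D\le M+1$, and $D/\eta$ is feasible by Lemma 8. Finally,
$$(1-\eta)f_1+\eta\,(D/\eta)\ge G\rho,$$
and the left side is a convex combination of feasible functions. ∎

### D. Proof of Theorem 3(b)

We may assume $\xi<4$. Choose a large integer $j$ and $H<1$ so that $G'=Gj/((j-2)H)$ satisfies
$$G'<1,\qquad(4-\xi/2)/\sqrt{G'}\ge(4-\xi)/\sqrt G.$$
Divide the frame into $j$ parts of $\lfloor\tau/j\rfloor$ slots. The *blocks* of part $i\in\{0,\dots,j-1\}$ are the translates of $[0,3j-3)^2$ by $(3i,3i)+3j\mathbb Z^2$. Blocks of the same part are at distance at least $3$, so no station hears two of them. Every point lies in a block in at least $j-2$ parts.

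Each user picks uniformly one of the parts in which it lies in a block. Consider a block $Q$, and let $Q_S$ be its region of type $S$. The number of users from $Q_S$ who pick the part of $Q$ is binomial, with mean at most
$$\big(HG'\rho|Q_S|+o(1)\big)\,\tau/j.$$

If $G'\rho$ is feasible on $Q$, then $(G'\rho|Q_S|)_S\in\mathcal C$. In that case these users follow the rule of Theorem 2(b) for this vector, with a parameter in $(H,1)$. Otherwise they stay silent.

For every fixed feasible configuration of stations, the probability of any loss in the block tends to zero as $\tau\to\infty$. Blocks near the boundary of the network hold a vanishing fraction of the users. For the other blocks, the adjacent stations converge to $\Phi$ in total variation. By bounded convergence and Lemma 5,
$$\limsup\mathrm{PLR}\le\exp\big(-(4-\xi/2)\sqrt{\delta/G'}\big),$$
which gives (2).

As described, the rule uses the user's position. To avoid this, a covered user samples a uniform point from the region of its own type and acts as if it were there. This preserves the joint law of its type and its slots, which is all that matters to the decoder. The region lies within distance $2$ of the user, and the block size depends only on $G$ and $\xi$. The rule is therefore local, with the stated bounds. ∎

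### E. Proof of Theorem 6

**The rule.** Fix $\eta\in(0,1/4)$, as small as desired, such that
$$H:=\frac{G(1+2\eta)}{(1-\eta)^2(1-3\eta)}<1.$$
Put $\rho_1=(1-\eta)\rho$ and $\alpha(x)=\frac{4\sqrt2}3x^{3/2}$. Define $h$ by $\rho_1\alpha(h)=\eta$, and set
$$K=\lceil\ln^4\rho\rceil,\qquad p=\ln^{-2}\rho,\qquad y=\ln^{3/2}\rho.$$

Subframe $0$ has $\lfloor\eta\tau\rfloor$ slots and range $r_0=\sqrt{\eta/(2G\delta)}$. Subframe $k\in\{1,\dots,K\}$ has $\lfloor(1-\eta)\tau/K\rfloor$ slots and range $r_k=1-kh$. Every user joins subframe $0$, and joins each other subframe independently with probability $p$. In each subframe it joins, it independently follows the law of Lemma 1 for a fixed load in $(\max\{H,1/2\},1)$.

Call a user *regular* if it joins some subframe $k\ge1$. A user fails to be regular with probability $(1-p)^K$, which tends to zero as $\rho\to\infty$.

For the analysis, split $\Phi$ into independent Poisson processes $\Phi_0$ and $\Phi_1$, of intensities $\eta\rho$ and $\rho_1$.

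**Two area estimates.** Two nearly tangent circles with relative curvature $\kappa$, overlapping to depth $x$, enclose a region of area $(1+o(1))\alpha(x)/\sqrt\kappa$ as $x\to0$. Hence we can fix $R=R(\eta)\ge3$ such that the following hold for large $\rho$, all $0\le x\le h$, and all $1\le k\le K$.

- (i) Suppose $\mathbf B(b,r_k)$ is internally tangent to $\mathbf B(z,s)$, where $R\le s\le2R+2$. Then its part at distance at least $s-x$ from $z$ has area at most $(1+\eta)\alpha(x)$.
- (ii) Suppose a disk of radius $r_k$ and a disk of radius in $[R-1,2R+2]$ overlap externally to depth $x$. Then their intersection has area at least $(1-\eta)\alpha(x)$.

**Growth of a decoded disk.** Fix a center $z$. A *receiver* is a pair $(b,k)$, with $b\in\Phi_1$ and $1\le k\le K$, whose *reach* $s=|b-z|+r_k$ is at most $2R+2$. It represents station $b$ in subframe $k$. Order the receivers by increasing reach. Assign each user outside $\mathbf B(z,R)$ to the first receiver that hears it, if there is one.

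For $u\notin\mathbf B(z,R)$ and $0\le x\le h$ with $|u-z|+x\le2R+2$, consider the lenses
$$W_{k'}=\{b':\ |b'-u|\le r_{k'},\ |b'-z|+r_{k'}<|u-z|+x\},\qquad1\le k'\le K.$$
Let $Y(u,x)$ be the number of these lenses that contain a point of $\Phi_1$. For $x>h$, put $Y(u,x)=Y(u,h)$.

Consider a receiver $(b,k)$ of reach $s$, and a user at $u\in\mathbf B(b,r_k)\setminus\mathbf B(z,R)$. Put $x=s-|u-z|$. To be assigned to $(b,k)$, the user must join subframe $k$ and avoid every other subframe counted by $Y(u,x)$. Thus the expected number of users assigned to $(b,k)$ is at most $(G\rho+o(1))\tau\,\ell(b,k)$, where
$$\ell(b,k)=\int_{\mathbf B(b,r_k)\setminus\mathbf B(z,R)}p(1-p)^{Y(u,\,s-|u-z|)-1}\,du.$$

Call $z$ *good* if every point of $\mathbf B(z,2R)$ is within $1/2$ of $\Phi_1$, and every receiver satisfies
$$\ell(b,k)\le\frac{1+2\eta}{(1-3\eta)K\rho_1}.\tag{11}$$
This event depends only on $\Phi_1\cap\mathbf B(z,2R+2)$.

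Fix a configuration in which $z$ is good. By (11) and binomial concentration, each receiver is assigned at most $H+o(1)$ users per slot of its subframe. The assignment does not depend on the slots chosen within subframes. So, by Lemma 1, with probability tending to one as $\tau\to\infty$, every receiver can collect all its assigned users once the other users it hears are cancelled.

Every regular user in $\mathbf B(z,2R)$ is heard by some receiver. Processing the receivers in order therefore proves the following implication, with probability tending to one:
$$\begin{gathered}\text{if all regular users in }\mathbf B(z,R)\text{ are collected,}\\ \text{then so are all regular users in }\mathbf B(z,2R).\end{gathered}\tag{12}$$

**Most centers are good.** We show that $\mathbb P(z\text{ good})\to1$ as $\rho\to\infty$. The covering condition holds with probability tending to one, so it remains to check (11).

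For $x\le h$, the lens $W_{k'}$ lies in the ring $\{r_{k'}-h<|b'-u|\le r_{k'}\}$. These rings are disjoint, so $Y(u,x)$ is a sum of independent indicators. By (ii) and $\rho_1\alpha(x)\le\eta$, its mean is $\mu\ge(1-2\eta)K\rho_1\alpha(x)$. The bound $\mathbb E\,e^{-\eta Y}\le e^{-\eta(1-\eta/2)\mu}$ gives $\mathbb P(Y<(1-\eta)\mu-y)\le e^{-\eta y}$. Hence, for fixed $u$ and $x$, the inequality
$$Y(u,x)\ge(1-3\eta)K\rho_1\,\alpha(\min\{x,h\})-y\tag{13}$$
fails with probability at most $e^{-\eta y}$.

Sum over all receivers the area of the set of $u$ at which (13) fails in the integral for $\ell(b,k)$. Conditioning on a station at $b$ adds one point to the Poisson process, which can only increase $Y$. By the Mecke formula, the sum therefore has expectation $O(\rho Ke^{-\eta y})=o(\rho^{-2})$. With probability tending to one, it is at most $\rho^{-2}$.

On this event, split each integral at $x=h$, and use (i) for $x\le h$. Writing $\lambda=p(1-3\eta)K\rho_1$, we get
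$$\ell(b,k)\le p(1-p)^{-1-y}\Big[(1+\eta)\int_0^\infty e^{-\lambda a}\,da+\pi e^{-(1-3\eta)\eta pK}\Big]+\rho^{-2}.$$
Since $py\to0$ and $pK\ge\ln^2\rho$, the right side equals $(1+\eta+o(1))/((1-3\eta)K\rho_1)$. This proves (11) for large $\rho$.

**Reaching a given user.** Place a tagged user at the origin, and consider the centers $z\in R\mathbb Z^2$. Goodness is a random field with a fixed range of dependence. By [21], such a field dominates independent site percolation with density arbitrarily close to one, provided each site is good with probability close enough to one. So, for large $\rho$, the origin lies in an infinite nearest-neighbor cluster of good sites with probability at least $1-\epsilon/4$. Fix such a $\rho$, large enough also that $(1-p)^K\le\epsilon/2$.

Call $z$ a *seed* if the disks $\mathbf B(b,r_0)$, $b\in\Phi_0$, cover $\mathbf B(z,R)$. This has positive probability. Seeds are independent of $\Phi_1$, and independent at distant sites. An infinite good cluster therefore contains a seed almost surely. Hence there is a finite $L$ such that, with probability at least $1-\epsilon/2$, a path of at most $L$ good sites leads from a seed to the origin.

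This last event involves only a bounded window. Its probability carries over to the finite network in the asymptotic setting, because all but a vanishing fraction of the users are far from the boundary.

Fix a configuration with such a path, and let $\tau\to\infty$. In subframe $0$, each station has limiting load $G\delta r_0^2/\eta=1/2$. By Lemma 1, all users within distance $R$ of the seed are collected, with probability tending to one. For consecutive sites $z,z'$ of the path, $\mathbf B(z',R)\subset\mathbf B(z,2R)$. Applying (12) at most $L$ times shows that the tagged user is collected if it is regular. Therefore
$$\limsup\mathrm{PLR}\le\epsilon/2+(1-p)^K\le\epsilon.$$
Finally, $Kh=O(\delta^{-2/3}\ln^4\delta)$, which gives the stated bound on the ranges. ∎
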